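\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\Jap}[2]{\langle #1,#2\rangle}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[The fourth order $\phi^4$ kink by one virial]{Asymptotic stability of the fourth order $\phi^4$ kink by a single virial estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maul\'en and Mu\~noz showed that the kink of the fourth order $\phi^4$ equation is asymptotically stable under small perturbations in the energy space. Their proof combines four virial functionals and a regularized dual problem. We show that one virial functional, with an explicit weight, is already monotone when the position of the kink is suitably defined. This gives local uniform convergence to the kink, and convergence of the regularized time derivative in $H^s_{\rm loc}$ for every $s<1$. Their theorem is printed with $s=1$, although its proof treats $s=0$. For $s=1$ we obtain square integrability in time, but not the limit.
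\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
The \emph{fourth order $\phi^4$ model} is the equation
\begin{equation}\label{eq:model}
\partial_t^2\phi+\partial_x^2\left(\partial_x^2\phi+\phi-\phi^3\right)=0,\qquad (t,x)\in\R^2,
\end{equation}
for a real function $\phi$. It is a Hamiltonian version of the Cahn--Hilliard equation, and a Boussinesq equation with a double well potential. As in \cite{MM}, we study it as a system for $\bd\phi=(\phi_1,\phi_2)$, where $\phi_1=\phi$:
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\phi_1=\partial_x\phi_2,\\
\partial_t\phi_2=-\partial_x\left(\partial_x^2\phi_1+\phi_1-\phi_1^3\right).
\end{cases}
\end{equation}
Its energy is
\[
E[\bd\phi]=\frac12\int\Big[(\partial_x\phi_1)^2+\phi_2^2+\frac12(\phi_1^2-1)^2\Big].
\]
The \emph{kink} is the stationary solution
\[
\HH=(H,0),\qquad H(x)=\tanh\Big(\frac{x}{\sqrt2}\Big),
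\]
and we consider solutions with values in $\HH+X$, where $X=H^1(\R)\times L^2(\R)$. Linearization at the kink produces the operator
\[
\LL=-\partial_x^2+V,\qquad V=3H^2-1 .
\]
We write $\Jap fg=\int fg$, and $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$. Throughout the paper,
\[
\zeta(x)=\sech\Big(\frac{x}{\sqrt8}\Big).
\]

\subsection{Main results}
We begin with orbital stability.

\begin{thm}[Orbital stability]\label{thm:orbital}
There are $\delta_*,C>0$ with the following property. If $\delta:=\|\bd\phi^{in}-\HH\|_X\le\delta_*$, then \eqref{eq:system} has a unique solution $\bd\phi\in C(\R,\HH+X)$ with $\bd\phi(0)=\bd\phi^{in}$, and there is $\rho\in C^1(\R)$ such that
\begin{equation}\label{eq:u}
\bd u(t)=(u_1,u_2)(t):=\bd\phi(t,\cdot+\rho(t))-\HH
\end{equation}
satisfies
\begin{equation}\label{eq:orbital}
\sup_{t\in\R}\|\bd u(t)\|_X\le C\delta .
\end{equation}
\end{thm}

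\begin{thm}[Asymptotic stability]\label{thm:asymptotic}
If $\delta_*$ is small enough, the shift $\rho$ in Theorem \ref{thm:orbital} can be chosen so that
\begin{equation}\label{eq:integrated}
\int_\R\int\zeta^2\left[(\partial_xu_1)^2+u_1^2+u_2^2\right]dx\,dt\le C\delta^2,
\end{equation}
and $\bd u(t)\rightharpoonup0$ in $X$ as $t\to\pm\infty$. For every compact interval $I$, every $0<\gamma\le1$ and every $0\le s<1$,
\begin{equation}\label{eq:limit}
\lim_{t\to\pm\infty}\Big(\|\phi(t,\cdot+\rho(t))-H\|_{L^\infty(I)}+\big\|(1-\gamma\partial_x^2)^{-1}(\partial_t\phi)(t,\cdot+\rho(t))\big\|_{H^s(I)}\Big)=0 .
\end{equation}
Moreover,
\begin{equation}\label{eq:endpoint}
\int_\R\big\|(1-\gamma\partial_x^2)^{-1}(\partial_t\phi)(t,\cdot+\rho(t))\big\|_{H^1(I)}^2\,dt\le C_{I,\gamma}\,\delta^2 .
\end{equation}
\end{thm}

Both \eqref{eq:orbital} and \eqref{eq:limit} also hold with a $C^\infty$ shift, and with the shift used in \cite{MM} (Remark \ref{rem:shift}).

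\medskip

These results correspond to Theorems 1.1 and 1.2 of \cite{MM}, which we quote in its arXiv version. They fall short of the printed statement in one respect: there, \eqref{eq:limit} is stated with $s=1$, and \emph{we do not prove the limit for $s=1$}. The proof in \cite[Section 9]{MM} shows that the weighted $L^2$ norm of $(1-\gamma\partial_x^2)^{-1}\partial_xu_2$ tends to zero. This is the case $s=0$, and we have found no argument there for the limit of the additional derivative. The authors' later summary \cite[Theorem 1.1]{MMkbk} keeps only the first term of \eqref{eq:limit}.

Thus Theorem \ref{thm:asymptotic} contains the part of \cite[Theorem 1.2]{MM} for which a proof is given there, and extends it from $s=0$ to all $s<1$, with $\gamma$ independent of $\delta$. By \eqref{eq:endpoint}, the limit for $s=1$ holds outside a set of times of finite measure. Remark \ref{rem:endpoint} identifies exactly what is missing.

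\subsection{Previous results}
We mention three lines of work: Boussinesq equations, kinks of other models, and direct virial estimates.

For \eqref{eq:model}, the only earlier proof of asymptotic stability that we know is that of Maul\'en and Mu\~noz \cite{MM}. The functional $\int\varphi u_1u_2$, which they use and we keep, was applied to small solutions of the good Boussinesq equation by Mu\~noz, Poblete and Pozo \cite{MPP}, and to its standing waves by Maul\'en \cite{Mau}. Moving solitary waves are treated in \cite{MMgb,BCDM}. The proofs in \cite{Mau,MM}, like the recent ones for the Kaup--Broer--Kupershmidt system \cite{MMkbk} and for gray solitons \cite{HM}, pass through a dual problem, an idea of Martel \cite{Martel}.

Stability of $H$ under the Cahn--Hilliard flow was proved by Bricmont, Kupiainen and Taskinen \cite{BKT}. For the classical $\phi^4$ equation, orbital stability is due to Henry, Perez and Wreszinski \cite{HPW}. Kowalczyk, Martel and Mu\~noz \cite{KMM} proved asymptotic stability for odd perturbations, and we borrow from them the substitution $z=\sqrt{\varphi'}\,u$ for an explicit weight $\varphi$.

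Our argument returns to the method of Martel and Merle \cite{MaMe} for generalized KdV equations. There the virial quadratic form of the perturbation itself is shown to be positive under orthogonality conditions, by comparison with a solvable Schr\"odinger operator. The closest precedents concern the kink of the defocusing mKdV equation, whose linearized flow is generated by $\partial_x\LL$ and leads to a form of the type \eqref{eq:Q} below. That kink was studied by Merle and Vega \cite{MV}, and by Buckmaster and Koch \cite{BK}, who used one hyperbolic tangent weight and a modulation adapted to it. What we add is a choice of weight and modulation that works for the system \eqref{eq:system}, where the shift couples to the second component, and that makes the verification algebraic.

\subsection{Idea of proofs}
For a bounded increasing weight $\varphi$ one has, up to cubic terms,
\[
\frac d{dt}\int\varphi u_1u_2=-\frac12\QQ(u_1)-\frac12\int\varphi'u_2^2+\rho'\Jap{u_2}{\varphi H'},
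\]
where
\begin{equation}\label{eq:Q}
\QQ(u)=\int\Big[3\varphi'(u')^2+(\varphi'V-\varphi V'-\varphi''')u^2\Big].
\end{equation}
There are two obstacles: $\QQ$ is indefinite, and the last term is quadratic because $\rho'$ is linear in $u_2$. In \cite{MM} both are estimated through the dual problem, at the cost of three more functionals and three parameters depending on $\delta$.

We take $\varphi'=\zeta^2$ and define $\rho$ by $\Jap{u_1}{\zeta^4}=0$. This condition says that $\zeta u_1$ is orthogonal to the ground state of $-\partial_x^2-\frac32\zeta^2$. The spectral gap of that operator makes $\QQ(u_1)$ coercive (Lemma \ref{lem:Q}). The same condition makes $\rho'$ a negative multiple of $\Jap{u_2}{\varphi\zeta^4}$. Since $\varphi\zeta^4$ and $\varphi H'$ have similar shapes, the shift term is close to minus a square, and $-\frac12\int\varphi'u_2^2$ absorbs the difference (Lemma \ref{lem:shift}). So the functional is monotone. It is also bounded, which gives \eqref{eq:integrated}, and the limits follow by compactness.

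\subsection*{Organization of this paper}
Section \ref{sec:pre} collects two spectral inequalities and the local theory. Theorem \ref{thm:orbital} is proved in Section \ref{sec:orbital}. The virial estimate occupies Sections \ref{sec:virial} and \ref{sec:coercivity}, and Theorem \ref{thm:asymptotic} is deduced in Section \ref{sec:end}. No result of \cite{MM} is used.

\section{Preliminaries}\label{sec:pre}

\subsection{Linear operators}
We use the following classical facts \cite[Chapter 2]{BS}. Let $U$ be smooth and tend exponentially fast to a constant $U_\infty$ at $\pm\infty$. Then $-\partial_x^2+U$ has essential spectrum $[U_\infty,\infty)$. Its spectrum below $U_\infty$ consists of finitely many simple eigenvalues, and the $k$-th eigenfunction has exactly $k-1$ zeros. We also use the identity
\begin{equation}\label{eq:zetam}
(\zeta^m)''=\tfrac18\left(m^2-m(m+1)\zeta^2\right)\zeta^m .
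\end{equation}

\begin{lem}\label{lem:PT}
If $z\in H^1$ and $\Jap z{\zeta^3}=0$, then $\displaystyle\int(z')^2\ge\int\Big(\frac32\zeta^2-\frac12\Big)z^2$.
\end{lem}

\begin{proof}
Let $\mathcal P=-\partial_x^2-\frac32\zeta^2$. From \eqref{eq:zetam} with $m=3$, and from its derivative with $m=2$,
\[
\mathcal P\zeta^3=-\tfrac98\zeta^3,\qquad \mathcal P(\zeta^2)'=-\tfrac12(\zeta^2)' .
\]
These eigenfunctions have no zero and one zero, so they are the first two. Hence $\mathcal P\ge-\frac12$ on the orthogonal complement of $\zeta^3$.
\end{proof}

\begin{lem}\label{lem:L}
If $u\in H^1$ and $\Jap u{\zeta^4}=0$, then $\Jap{\LL u}u\gtrsim\|u\|_{H^1}^2$.
\end{lem}

\begin{proof}
Since $\LL H'=0$ and $H'>0$, zero is the lowest eigenvalue of $\LL$, and it is simple and isolated. Write $u=aH'+v$ with $\Jap v{H'}=0$. Then $a\Jap{H'}{\zeta^4}=-\Jap v{\zeta^4}$, so
\[
\|u\|_{L^2}^2\lesssim\|v\|_{L^2}^2\lesssim\Jap{\LL v}v=\Jap{\LL u}u .
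\]
Finally $\|u'\|_{L^2}^2\le\Jap{\LL u}u+\|u\|_{L^2}^2$, because $V\ge-1$.
\end{proof}

\subsection{Local well-posedness}
For $\bd v=\bd\phi-\HH$, system \eqref{eq:system} reads $\partial_t\bd v=A\bd v+F(\bd v)$, where
\[
A\bd v=\big(\partial_xv_2,\ \partial_x(2-\partial_x^2)v_1\big),\qquad
F(\bd v)=\big(0,\ \partial_x[3(H^2-1)v_1+3Hv_1^2+v_1^3]\big).
\]
By the Fourier transform, $A$ with domain $H^3\times H^2$ is skew-adjoint on $X$ for the norm given by $\int[(v_1')^2+2v_1^2+v_2^2]$. Since $H^1$ is an algebra, $F:X\to X$ is smooth and Lipschitz on bounded sets.

The standard theory of Lipschitz perturbations of a unitary group \cite[Section 6.1]{Pazy} therefore gives the following. Each datum in $X$ has a unique maximal solution, which is continuous in $X$ and unbounded near any finite endpoint of its interval of existence. It depends continuously on the datum, uniformly on compact subintervals. Data in $H^3\times H^2$ give \emph{regular} solutions, meaning that $\bd v\in C_t(H^3\times H^2)\cap C^1_tX$. Hence every solution is, locally uniformly in time, a limit in $X$ of regular solutions.

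For a regular solution, put $\mu=-\partial_x^2\phi_1-\phi_1+\phi_1^3$. Then $\frac d{dt}E=\Jap\mu{\partial_x\phi_2}+\Jap{\phi_2}{\partial_x\mu}=0$. By approximation, all solutions conserve $E$.

\section{Orbital stability}\label{sec:orbital}

Set $d(t)=\inf_{a\in\R}\|\bd\phi(t)-\HH(\cdot-a)\|_X$, a continuous function of $t$.

\begin{lem}[Modulation]\label{lem:mod}
There is $\eta>0$ such that, on any time interval where $d(t)<\eta$, there is a $C^1$ function $\rho$ for which \eqref{eq:u} satisfies $\|\bd u(t)\|_X\lesssim d(t)$ and
\begin{equation}\label{eq:orth}
\Jap{u_1}{\zeta^4}=0,\qquad \rho'=\frac{\Jap{u_2}{(\zeta^4)'}}{\Jap{H'+\partial_xu_1}{\zeta^4}} .
\end{equation}
\end{lem}

\begin{proof}
Let $m(t,r)=\Jap{\phi_1(t,\cdot+r)}{\zeta^4}$ and $M(r)=\Jap{H(\cdot+r)}{\zeta^4}$. The function $M$ is odd, with $M'>0$. If $\varepsilon=\|\bd\phi(t)-\HH(\cdot-a)\|_X<\eta$, then, uniformly in $r$,
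\[
m(t,r)=M(r-a)+O(\varepsilon),\qquad \partial_rm(t,r)=M'(r-a)+O(\varepsilon).
\]
For small $\eta$, it follows that $m(t,\cdot)$ has the sign of $r-a$ when $|r-a|\ge1$, and that $\partial_rm\gtrsim1$ when $|r-a|\le1$. So $m(t,\cdot)$ has exactly one zero $\rho(t)$, and $|\rho(t)-a|\lesssim\varepsilon$. Hence $\|\bd u(t)\|_X\lesssim\varepsilon$, and we take the infimum over $a$. As $M(0)=0$, we have $\Jap{u_1}{\zeta^4}=0$.

By \eqref{eq:system}, $m$ is $C^1$ and $\partial_tm=-\Jap{\phi_2(t,\cdot+r)}{(\zeta^4)'}$. The implicit function theorem gives $\rho\in C^1$ and the formula for $\rho'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbital}]
Since $H''=H^3-H$, for every $\bd u\in X$ one has
\[
E[\HH+\bd u]-E[\HH]=\frac12\|u_2\|_{L^2}^2+\frac12\Jap{\LL u_1}{u_1}+\int\Big(Hu_1^3+\frac14u_1^4\Big).
\]
Take $\eta$ small. As long as $d(t)<\eta$, Lemmas \ref{lem:mod} and \ref{lem:L} and the conservation of energy give
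\[
d(t)^2\le\|\bd u(t)\|_X^2\lesssim E[\bd\phi(t)]-E[\HH]=E[\bd\phi^{in}]-E[\HH]\lesssim\delta^2 .
\]
For small $\delta_*$ this forces $d(t)\le\eta/2$. By continuity, the bound holds on the whole interval of existence. Then $|\rho'|\lesssim\delta$ by \eqref{eq:orth}, so $\|\bd\phi(t)-\HH\|_X\lesssim\delta+|\rho(t)|$ stays bounded on bounded intervals. The solution is therefore global.
\end{proof}

\section{Asymptotic stability: the virial estimate}\label{sec:virial}

\subsection{The equation near the kink}
From now on $\rho$ is the shift of Lemma \ref{lem:mod}. By \eqref{eq:orbital} and \eqref{eq:orth},
\begin{equation}\label{eq:small}
\|\bd u\|_X+\|u_1\|_{L^\infty}+|\rho'|\lesssim\delta .
\end{equation}
In the sense of distributions,
\begin{equation}\label{eq:pert}
\begin{cases}
\partial_tu_1=\partial_xu_2+\rho'(H'+\partial_xu_1),\\
\partial_tu_2=\partial_x\left(\LL u_1+3Hu_1^2+u_1^3\right)+\rho'\partial_xu_2 .
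\end{cases}
\end{equation}

\subsection{Weighted functions}
Let
\[
\varphi(x)=\sqrt8\tanh\Big(\frac x{\sqrt8}\Big),\qquad \sigma(x)=\sech\Big(\frac x{\sqrt2}\Big)\in(0,1].
\]
Then $\varphi'=\zeta^2$ and $\zeta'=-\frac18\varphi\zeta$. Also $H^2=1-\sigma^2$, $H'=\sigma^2/\sqrt2$ and $V=2-3\sigma^2$. The half-angle formulas give $\varphi=\sqrt8\,H/(1+\sigma)$ and
\begin{equation}\label{eq:half}
\zeta^2=\frac{2\sigma}{1+\sigma},\qquad
\varphi^2=8\,\frac{1-\sigma}{1+\sigma},\qquad
\varphi H'=\sigma H\zeta^2,\qquad
\varphi V'=6\sigma(1-\sigma^2)\zeta^2 .
\end{equation}

\subsection{The virial functional}
Define
\[
\II(t)=\int\varphi\,u_1u_2 .
\]

\begin{prop}\label{prop:virial}
There is $c>0$ such that, if $\delta_*$ is small enough, then for all $t\in\R$,
\[
\frac d{dt}\II\le-c\int\zeta^2\left[(\partial_xu_1)^2+u_1^2+u_2^2\right].
\]
\end{prop}

The proof starts from an identity and is completed in Section \ref{sec:coercivity}.

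\begin{lem}\label{lem:identity}
The function $\II$ is $C^1$. With $\QQ$ as in \eqref{eq:Q},
\begin{equation}\label{eq:identity}
\frac d{dt}\II=-\frac12\QQ(u_1)-\frac12\int\zeta^2u_2^2+\rho'\Jap{u_2}{\varphi H'}+\mathcal R,
\end{equation}
where
\[
\mathcal R=-\rho'\int\zeta^2u_1u_2+\int(\varphi H'-2\zeta^2H)u_1^3-\frac34\int\zeta^2u_1^4 .
\]
\end{lem}

\begin{proof}
Suppose first that $\bd\phi$ is regular, and let $\rho$ be any $C^1$ function. By \eqref{eq:pert},
\[
\frac d{dt}\II=\int\varphi u_2\partial_xu_2+\rho'\Jap{u_2}{\varphi H'}+\rho'\int\varphi\,\partial_x(u_1u_2)
+\int\varphi u_1\partial_x\left(\LL u_1+3Hu_1^2+u_1^3\right).
\]
We integrate by parts in the first and third terms. For the last term, with $u=u_1$, we use
\begin{align*}
-\int\varphi uu'''&=-\frac32\int\varphi'(u')^2+\frac12\int\varphi'''u^2,\\
\int\varphi u(Vu)'&=\frac12\int(\varphi V'-\varphi'V)u^2,\\
\int\varphi u(3Hu^2+u^3)'&=\int(\varphi H'-2\varphi'H)u^3-\frac34\int\varphi'u^4 .
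\end{align*}
This gives \eqref{eq:identity}. In general, approximate $\bd\phi$ by regular solutions while keeping $\rho$ fixed. Both $\II$ and the right side of \eqref{eq:identity} are continuous functions of $\bd u\in X$, so the identity integrated in time passes to the limit.
\end{proof}

\section{Coercivity estimates}\label{sec:coercivity}

\subsection{First component}

\begin{lem}\label{lem:Q}
If $u\in H^1$ and $\Jap u{\zeta^4}=0$, then $\displaystyle\QQ(u)\gtrsim\int\zeta^2\left[(u')^2+u^2\right]$.
\end{lem}

\begin{proof}
Let $z=\zeta u$, so that $\Jap z{\zeta^3}=0$. Integration by parts and \eqref{eq:zetam} give
\[
\int\zeta^2(u')^2=\int\Big[(z')^2+\frac{\zeta''}\zeta z^2\Big],\qquad
3\frac{\zeta''}\zeta-\frac{(\zeta^2)''}{\zeta^2}=-\frac18 .
\]
Hence, by \eqref{eq:half},
\begin{equation}\label{eq:Qz}
\QQ(u)=\int\Big[3(z')^2+\Big(\frac{15}8-6\sigma-3\sigma^2+6\sigma^3\Big)z^2\Big].
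\end{equation}
By Lemma \ref{lem:PT}, $3\int(z')^2\ge\int\big(\frac{9\sigma}{1+\sigma}-\frac32\big)z^2$. Inserting this in \eqref{eq:Qz} and factoring, we find
\[
\QQ(u)\ge\int\Big[\frac38+\frac{3\sigma}{1+\sigma}\,(2\sigma-1)(\sigma^2+\sigma-1)\Big]z^2 .
\]
The factors $2\sigma-1$ and $\sigma^2+\sigma-1$ are increasing. They can have opposite signs only for $\frac12<\sigma<\frac58$, where the first lies in $(0,\frac14)$ and the second exceeds $-\frac14$. So their product is always at least $-\frac1{16}$. Since $\frac{3\sigma}{1+\sigma}\le\frac32$, we obtain
\[
\QQ(u)\ge\frac14\int z^2 .
\]
The potential in \eqref{eq:Qz} is bounded, so $\int(z')^2\lesssim\QQ(u)$ as well. We conclude using $\zeta u'=z'+\frac18\varphi z$.
\end{proof}

\subsection{Second component}
Let $K=\int\sigma^2\zeta^4=\sqrt2\,\Jap{H'}{\zeta^4}$.

\begin{lem}\label{lem:shift}
There is $\theta\in(0,1)$ such that, for all $f\in L^2$,
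\[
-\Jap f{\varphi\zeta^4}\Jap f{\varphi\sigma^2}\le\theta K\int\zeta^2f^2 .
\]
\end{lem}

\begin{proof}
Apply $-4ab\le(b-a)^2$ with $a=\frac14\Jap f{\varphi\zeta^4}$ and $b=\Jap f{\varphi\sigma^2}$, and then the Cauchy--Schwarz inequality:
\[
-\Jap f{\varphi\zeta^4}\Jap f{\varphi\sigma^2}\le\int\zeta^2f^2\cdot\int\frac{\varphi^2}{\zeta^2}\Big(\sigma^2-\frac{\zeta^4}4\Big)^2 .
\]
By \eqref{eq:half},
\[
\frac{\varphi^2}{\zeta^2}\Big(\sigma^2-\frac{\zeta^4}4\Big)^2
=\sigma(1-\sigma)\Big(\frac{2+\sigma}{1+\sigma}\Big)^2\sigma^2\zeta^4<\sigma^2\zeta^4,
\]
because $\sigma(1-\sigma)\le\frac14$ and $\frac{2+\sigma}{1+\sigma}<2$. So the last integral equals $\theta K$ for some $\theta<1$.
\end{proof}

\subsection{End of proof of Proposition \ref{prop:virial}}
Since $(\zeta^4)'=-\frac12\varphi\zeta^4$, it follows from \eqref{eq:orth}, \eqref{eq:small} and Lemma \ref{lem:shift} that
\[
\rho'\Jap{u_2}{\varphi H'}=-\frac{\Jap{u_2}{\varphi\zeta^4}\Jap{u_2}{\varphi\sigma^2}}{2(K+O(\delta))}
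\le\frac{\theta+C\delta}2\int\zeta^2u_2^2 .
\]
By \eqref{eq:half} we have $|\varphi H'|\le\zeta^2$, so \eqref{eq:small} gives $|\mathcal R|\lesssim\delta\int\zeta^2(u_1^2+u_2^2)$. Therefore \eqref{eq:identity} yields
\[
\frac d{dt}\II\le-\frac12\QQ(u_1)-\frac{1-\theta}2\int\zeta^2u_2^2+C\delta\int\zeta^2(u_1^2+u_2^2).
\]
We apply Lemma \ref{lem:Q}, which is allowed by \eqref{eq:orth}, and take $\delta_*$ small. \qed

\section{Proof of Theorem \ref{thm:asymptotic}}\label{sec:end}

Since $\varphi$ is bounded, $|\II(t)|\lesssim\delta^2$ for all $t$. Integrating Proposition \ref{prop:virial} over $\R$ gives \eqref{eq:integrated}.

Let $f\in C_c^\infty(\R)$ and $j\in\{1,2\}$. The function $t\mapsto\Jap{u_j(t)}f$ belongs to $L^2(\R)$ by \eqref{eq:integrated}. Its derivative is bounded, by \eqref{eq:small} and \eqref{eq:pert} with the space derivatives moved onto $f$. So it tends to zero as $t\to\pm\infty$. As $\bd u$ is bounded in $X$, we conclude that $\bd u(t)\rightharpoonup0$ in $X$.

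By \eqref{eq:system}, the function in the second term of \eqref{eq:limit} is
\[
w(t)=(1-\gamma\partial_x^2)^{-1}\partial_xu_2(t).
\]
The operator $(1-\gamma\partial_x^2)^{-1}\partial_x$ is bounded from $L^2$ to $H^1$. Thus both $u_1(t)$ and $w(t)$ tend weakly to zero in $H^1(\R)$. Restriction from $H^1(\R)$ to $L^\infty(I)$, and to $H^s(I)$ for $s<1$, is compact. This proves \eqref{eq:limit}.

Finally, let $k(x)=\frac1{2\sqrt\gamma}e^{-|x|/\sqrt\gamma}$ be the kernel of $(1-\gamma\partial_x^2)^{-1}$. Then
\begin{equation}\label{eq:kernel}
w=k'*u_2,\qquad \gamma\,\partial_xw=k*u_2-u_2 .
\end{equation}
Since $\gamma\le1$, the functions $k(x-\cdot)/\zeta$ and $k'(x-\cdot)/\zeta$ are bounded in $L^2$, uniformly for $x\in I$. Hence $\|w\|_{H^1(I)}\le C_{I,\gamma}\|\zeta u_2\|_{L^2}$, and \eqref{eq:endpoint} follows from \eqref{eq:integrated}. \qed

\begin{rem}[Other shifts]\label{rem:shift}
Replace $\rho$ by $\rho+h$, where $|h|\lesssim\delta$ and $h(t)\to0$ as $t\to\pm\infty$. The new perturbation is $\bd u(t,\cdot+h)+\HH(\cdot+h)-\HH$. It still satisfies \eqref{eq:orbital} and tends weakly to zero, so \eqref{eq:limit} persists. In particular, we may take any $C^\infty$ shift within $\delta e^{-|t|}$ of $\rho(t)$.

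The shift of \cite{MM} is also covered. It corresponds to the solution $h=O(\delta)$ of
\[
\Jap{H(\cdot+h)}{H'}=-\Jap{u_1}{H'(\cdot-h)} .
\]
This gives $|h|\lesssim\|\zeta u_1\|_{L^2}$, which tends to zero by \eqref{eq:orbital} and \eqref{eq:limit}.
\end{rem}

\begin{rem}[The case $s=1$]\label{rem:endpoint}
Since $k*u_2(t)\rightharpoonup0$ in $H^2(\R)$, we have $k*u_2(t)\to0$ in $H^1(I)$. So \eqref{eq:limit} does hold with $s=1$ if $\partial_t\phi$ is replaced by $\phi_2$. For $\partial_t\phi$ itself, \eqref{eq:kernel} gives
\[
\|w(t)\|_{H^1(I)}=\gamma^{-1}\|u_2(t)\|_{L^2(I)}+o(1).
\]
The limit \eqref{eq:limit} with $s=1$ is therefore equivalent to the \emph{strong} convergence of $u_2(t)$ to zero in $L^2(I)$. By compactness, it holds for every solution with $u_2$ bounded in $H^\varepsilon(I)$ for some $\varepsilon>0$. We do not know whether it holds for all small perturbations in $X$.

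Heuristically, a wave packet of frequency $N$ crosses $I$ in a time of order $1/N$, so \eqref{eq:integrated} does not detect it as $N\to\infty$. The same question was left open for the Gross--Pitaevskii equation in \cite{BGS}. It was settled there by Holmer and Malik \cite{HM} using conserved energies that come from complete integrability, and we know of no counterpart of these for \eqref{eq:model}.
\end{rem}

\end{document}
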